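# A short proof that Constraint LTL with the freeze quantifier is Σ¹₁-complete

Claude

*Autonomous unpublished manuscript*

**Abstract**

Demri, Lazić and Nowak proved that satisfiability for Constraint LTL with the freeze quantifier is $\Sigma^1_1$-complete over an infinite domain with equality, even with one flexible and two rigid variables. We give a short proof of this theorem, by a reduction from recurring tiling. To move up in the grid, one goes to the next occurrence of the current value. To move right, one goes a fixed number of steps further. A single invariant makes these two moves commute, so that no counters, delimiters or well-formedness conditions are needed. A small modification removes the 'until' operator.

## 1 Introduction

**Temporal logic with stored values.** The freeze quantifier, known from real-time logic [1], stores a value so that it can be compared with later ones. Demri, Lazić and Nowak [2] studied its effect on LTL over a constraint system. Their main result [2, Theorem 3] is that satisfiability is $\Sigma^1_1$-hard as soon as the domain is infinite and equality is available, even with one flexible variable and two rigid variables.

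Their proof simulates a nondeterministic 2-counter machine. The formula forces every model to be a sequence of delimited configurations, in which counters are lists of distinct values. For each kind of instruction, it then describes how the lists are copied, extended or shortened. The other proofs known to us for the future-time logic also simulate counter machines (see Section 4).

**Our contribution.** We prove the same theorem without simulating a machine and without describing the shape of the models. The idea can be seen in the word

$$a_0\;\mid\;a_0\,a_1\;\mid\;a_0\,a_1\,a_2\;\mid\;a_0\,a_1\,a_2\,a_3\;\mid\;\cdots$$

which lists $\mathbb N^2$ diagonal by diagonal, writing $a_i$ for each point of column $i$. (The bars are not part of the word.) The upper neighbour of a point is the next occurrence of its value, and the right neighbour comes immediately after the upper one. Moreover, from its second occurrence on, $a_i$ appears exactly when $a_{i+1}$ appears one step later.

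This last property has the form $\mathbf G(x=y\Leftrightarrow \mathbf Xx=z)$. In *any* word, it suffices to make the two moves commute, and commuting moves are all that is needed to read off a tiling. It remains to replace each letter by a block of fixed length that also records a tile.

The only external result used is Harel's theorem on recurring tilings. It takes the place of the theorem on recurring computations of counter machines that is used in [2].

**Structure of the paper.** Section 2 defines the logic. Section 3 proves the theorem and then strengthens it syntactically. Section 4 discusses earlier work and the ideas borrowed from it, and Section 5 concludes.

## 2 Constraint LTL with the freeze quantifier

Let $D$ be an infinite set. We need only the fragment of $\mathrm{CLTL}^\downarrow(D,=)$ with one flexible variable $x$ and two rigid variables $y,z$.

**Syntax.** The terms are $y$, $z$ and $\mathbf X^m x$ for $m\ge 0$. With $s,s'$ ranging over terms, the formulae are

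$$\phi::= s=s'\mid\neg\phi\mid\phi\wedge\phi\mid\mathbf X\phi\mid\phi\,\mathbf U\,\phi\mid\ \downarrow_{y=\mathbf X^mx}\phi\mid\ \downarrow_{z=\mathbf X^mx}\phi .$$

The other Boolean connectives are defined as usual, and an empty disjunction is false. We put $\mathbf F\phi=\top\,\mathbf U\,\phi$ and $\mathbf G\phi=\neg\mathbf F\neg\phi$. A *sentence* is a formula with no free rigid variable.

**Semantics.** A model is a word $w=w_0w_1\cdots\in D^\omega$, which lists the values of $x$. We say that position $p$ *carries* $w_p$. Formulae are evaluated at a position $p$ under an environment $\rho:\{y,z\}\to D$. The term $\mathbf X^mx$ denotes $w_{p+m}$, and rigid variables are interpreted by $\rho$. Equality and the Boolean connectives have their usual meaning, and:

- $\mathbf X\phi$ holds at $p$ iff $\phi$ holds at $p+1$;
- $\phi\,\mathbf U\,\psi$ holds at $p$ iff, for some $q\ge p$, $\psi$ holds at $q$ and $\phi$ holds at every $m$ with $p\le m<q$;
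- $\downarrow_{y=\mathbf X^mx}\phi$ holds at $p$ under $\rho$ iff $\phi$ holds at $p$ under $\rho[y\mapsto w_{p+m}]$, and likewise for $z$.

A formula is *satisfiable* if it holds at position $0$ of some model under some environment.

## 3 Undecidability results

### 3.1 The main theorem

The upper bound is routine, and its proof works for any number of variables.

**Proposition 1** *Satisfiability for $\mathrm{CLTL}^\downarrow(D,=)$ is in $\Sigma^1_1$.*

*Proof.* A model and an environment use countably many values, and injective renaming preserves truth. So we may take $D=\mathbb N$. Then $\phi$ is satisfiable iff there are a model $w$ and a set $S$ of triples (subformula, position, environment) such that $S$ obeys the semantic clauses for $w$ and contains some $\langle\phi,0,\rho\rangle$. This condition on $\phi$, $w$ and $S$ is arithmetical. □

For the lower bound, a *tiling system* consists of a set $T=\{1,\dots,n\}$ of tile types, with $n\geq 1$, and relations $H,V\subseteq T\times T$. A *recurring tiling* is a map $\tau:\mathbb N^2\to T$ such that

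- $\langle\tau(i,j),\tau(i+1,j)\rangle\in H$ and $\langle\tau(i,j),\tau(i,j+1)\rangle\in V$ for all $i,j$;
- $\tau(0,j)=1$ for infinitely many $j$.

Harel proved that deciding whether a given tiling system has a recurring tiling is $\Sigma^1_1$-hard [3, Theorem 6.4]; see also [4] and [5, Section 3.1]. He uses tiles with coloured edges, for which $H$ and $V$ are the colour-matching relations.

**Theorem 1** (Demri, Lazić and Nowak) *For every infinite $D$, satisfiability for $\mathrm{CLTL}^\downarrow(D,=)$ with one flexible variable and two rigid variables is $\Sigma^1_1$-hard, and hence $\Sigma^1_1$-complete.*

*Proof.* Given a tiling system, let $k=n+2$. For $t\in T$ and a sentence $\psi$, define the sentences

$$
\begin{aligned}
\mathsf{tile}_t&\;=\;(\mathbf Xx=\mathbf X^{t+1}x)\ \wedge\bigwedge_{1\le s<t}(\mathbf Xx\ne\mathbf X^{s+1}x),\\
\mathsf{up}(\psi)&\;=\;\downarrow_{y=x}\mathbf X\big(x\ne y\ \,\mathbf U\ (x=y\wedge\psi)\big),\\
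\mathsf{shift}&\;=\;\downarrow_{y=x}\ \downarrow_{z=\mathbf X^kx}\mathbf G\,(x=y\Leftrightarrow\mathbf X^kx=z).
\end{aligned}
$$

The reduction outputs

$$
\begin{aligned}
\phi\;=\;&\ \mathbf G\bigwedge_{t\in T}\bigg(\mathsf{tile}_t\Rightarrow\mathsf{up}\Big(\mathsf{shift}\ \wedge\bigvee_{\langle t,v\rangle\in V}\mathsf{tile}_v\ \wedge\ \mathbf X^k\bigvee_{\langle t,h\rangle\in H}\mathsf{tile}_h\Big)\bigg)\\
&\wedge\ \downarrow_{y=x}\mathbf{GF}\,(x=y\wedge\mathsf{tile}_1).
\end{aligned}
$$

In any model $w$, at most one $\mathsf{tile}_t$ holds at a position $p$. If one does, we call $p$ a *cell* of *type* $\theta(p)=t$. Let

$$u(p)=\min\{q>p: w_q=w_p\},\qquad r(p)=u(p)+k,$$

when the minimum exists. Then $\mathsf{up}(\psi)$ holds at $p$ iff $u(p)$ exists and $\psi$ holds there. So $w$ satisfies $\phi$ exactly when the following three conditions hold.

**(a)** For every cell $p$, the positions $u(p)$ and $r(p)$ exist and are cells, with $\langle\theta(p),\theta(u(p))\rangle\in V$ and $\langle\theta(p),\theta(r(p))\rangle\in H$.

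**(b)** For every cell $p$ and every $m\ge u(p)$, we have $w_m=w_{u(p)}$ iff $w_{m+k}=w_{r(p)}$.

**(c)** Infinitely many cells of type $1$ carry $w_0$.

*From a model to a tiling.* Assume (a)–(c). By (a), $u$ and $r$ map cells to cells. By (b), for every cell $p$, the first repetition of the value at $r(p)$ comes exactly $k$ steps after the first repetition of the value at $u(p)$. That is,

$$u(r(p))=u(u(p))+k=r(u(p)).$$

By (c), some cell $o$ carries $w_0$. Put

$$\tau(i,j)=\theta\big(u^j(r^i(o))\big).$$

Increasing $j$ by one applies $u$ to the cell $u^j(r^i(o))$. Since $u$ and $r$ commute, increasing $i$ by one applies $r$ to it. So $\tau$ respects $V$ and $H$, by (a). The sequence $o,u(o),u^2(o),\dots$ lists all the positions from $o$ on that carry $w_0$. By (c), $\tau(0,j)=1$ for infinitely many $j$.

*From a tiling to a model.* Let $\tau$ be a recurring tiling, and choose distinct values $a_0,a_1,\dots$ in $D$, leaving infinitely many unused. To each point $\langle i,j\rangle$ we assign a block of length $k$,

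$$B_{i,j}=a_i\,c_0\,c_1\cdots c_n .$$

Here $c_1,\dots,c_n$ are distinct fresh values, used only in this block, and $c_0=c_{\tau(i,j)}$. Concatenate the blocks by increasing $i+j$, and within a diagonal by increasing $i$:

$$w=B_{0,0}\ \ B_{0,1}B_{1,0}\ \ B_{0,2}B_{1,1}B_{2,0}\ \cdots$$

Let $[i,j]$ be the first position of $B_{i,j}$. The values $a_i$ occur only at multiples of $k>n$. Hence the only equalities between distinct positions at distance at most $n$ are the equalities $c_0=c_{\tau(i,j)}$ inside the blocks. It follows that the cells are exactly the positions $[i,j]$, and that $\theta([i,j])=\tau(i,j)$.

The value $a_i$ occurs exactly at $[i,0]<[i,1]<\cdots$, and $B_{i,j+1}$ is immediately followed by $B_{i+1,j}$. Therefore

$$u([i,j])=[i,j+1],\qquad r([i,j])=[i,j+1]+k=[i+1,j].$$

This gives (a). For (b), let $p=[i,j]$. From $u(p)$ on, $a_i$ occurs exactly at the positions $[i,l+1]$ with $l\ge j$. From $r(p)$ on, $a_{i+1}$ occurs exactly at the positions $[i+1,l]=[i,l+1]+k$ with $l\ge j$. So (b) holds. Finally, (c) holds because $w_0=a_0$ and $\tau$ is recurring. □

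### 3.2 Syntactic restrictions

The proof of the theorem is now complete. It is noted in [2] that the theorem survives restriction (II) below, and Demri and Lazić [6] obtained (I) for models that also carry letters from a finite alphabet. Both refinements follow directly from the construction above.

**Proposition 2** *Theorem 1 holds for the formulae that satisfy both of the following restrictions:*

**(I)** *the only temporal operators are $\mathbf X$ and $\mathbf F$ (and hence $\mathbf G$);*

**(II)** *$x$ occurs only in the quantifiers $\downarrow_{y=x}$ and $\downarrow_{z=x}$.*

*Proof.* For (I), we let each block point to the block above it. Take $k=2n+2$, write $\mathsf{hit}$ for $x=y\wedge\mathbf Xx=z$, and replace $\mathsf{up}(\psi)$ in $\phi$ by

$$\mathsf{up}'(\psi)=\bigwedge_{m=1}^{n+1}(x\ne\mathbf X^mx)\ \wedge\ \downarrow_{y=x}\mathbf X^{n+2}\downarrow_{z=x}\Big(\mathbf F(\mathsf{hit}\wedge\psi)\wedge\neg\mathbf F(x=y\wedge\mathbf{XF}\,\mathsf{hit})\Big).$$

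Suppose $\mathsf{up}'(\psi)$ holds at $p$, and let $q\geq p+n+2$ witness $\mathbf F(\mathsf{hit}\wedge\psi)$. Then $w_q=w_p$. No position strictly between $p$ and $q$ carries $w_p$: the first conjunct excludes those up to $p+n+1$, and the negated $\mathbf F$ excludes the rest. So $q=u(p)$, and $\mathsf{up}(\psi)$ holds at $p$. Every model of the new formula thus satisfies (a)–(c). It yields a recurring tiling, because that part of the argument did not use the value of $k$.

Conversely, given a recurring tiling, append $n$ values to each block $B_{i,j}$. The first is a copy of the value $c_0$ of $B_{i,j+1}$, and the others are fresh. The copy lies at least $(k+1)-(n+2)=n+1$ positions before the original. So there is no new equality at distance at most $n$, and (a)–(c) hold as before.

At $p=[i,j]$, the first conjunct of $\mathsf{up}'(\psi)$ holds, and the quantifiers store $a_i$ in $y$ and the copy in $z$. Then $\mathsf{hit}$ holds at $u(p)=[i,j+1]$ and nowhere else. Hence $\mathsf{up}'(\psi)$ and $\mathsf{up}(\psi)$ agree at every cell, and the new formula is satisfied.

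For (II), the only quantifier that looks ahead is in $\mathsf{shift}$. Treating the first $k$ positions separately, we rewrite $\mathsf{shift}$ as

$$\bigwedge_{m=0}^{k-1}\big(\mathbf X^mx=x\Leftrightarrow\mathbf X^{m+k}x=\mathbf X^kx\big)\ \wedge\ \downarrow_{y=x}\mathbf X^k\downarrow_{z=x}\mathbf G\,(x=y\Leftrightarrow\mathbf X^kx=z).$$

We then replace atomic formulae by equivalent formulae, using the symmetry of equality where needed:

- $\mathbf X^mx=y$ becomes $\mathbf X^m\downarrow_{z=x}(y=z)$;
- $\mathbf X^mx=z$ becomes $\mathbf X^m\downarrow_{y=x}(y=z)$;
- $\mathbf X^lx=\mathbf X^mx$, for $l\le m$, becomes $\mathbf X^l\downarrow_{y=x}\mathbf X^{m-l}\downarrow_{z=x}(y=z)$.

These steps preserve (I). □

## 4 Related work

**Freeze logics and counter machines.** Theorem 1 is due to [2]. As reported there, Lisitsa and Potapov [7] independently obtained $\Sigma^1_1$-hardness with three rigid variables. Demri and Lazić [6] classified the fragments of freeze LTL over data words. They proved $\Sigma^1_1$-hardness for two registers with $\mathbf X$ and $\mathbf F$, whereas with one register, $\mathbf X$ and $\mathbf U$, satisfiability over infinite words is only $\Pi^0_1$-complete. Figueira and Segoufin [8] showed that, over data words with a finite alphabet, undecidability with two registers does not need $\mathbf X$. These lower bounds all come from counter machines.

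Two ingredients of our proof are adapted from [2]. The formula $\mathsf{tile}_t$ records a label by the distance at which a value repeats, as is done there for the instruction number. The formula $\mathsf{shift}$ is a relative of clause (B) there, which uses two rigid variables to preserve consecutive pairs when a list is copied. The pointers in Proposition 2 are in the spirit of [8], where links made of data values stand in for a missing operator.

**Tilings on a line.** Recurring tilings were proposed as a tool for high undecidability by Harel [4], and reading a tiling off two commuting maps is standard. Hodkinson, Wolter and Zakharyaschev [9] applied recurring tilings to first-order temporal logic; see also [5]. The encoding of a grid along its diagonals, in which the two neighbours of a point are consecutive, comes from the work of Marx and Reynolds on compass logic [10], and was used recently by Rybakov [11].

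What we add is the use of data values as column names in that enumeration. Both neighbours then become definable by one search for a repeated value, and commutation reduces to the single formula $\mathsf{shift}$. We have not found this argument in the literature.

## 5 Conclusion

Satisfiability with one flexible and two rigid variables is $\Sigma^1_1$-complete, and hardness is witnessed by a formula with two conjuncts. The first provides two commuting moves that respect the tiling constraints, and the second expresses recurrence. The formula need not exclude irregular models, since a tiling can be read off any of its models.

The variants for finite words and for one rigid variable with past-time operators, which are sketched after Theorem 3 in [2], are not treated here.
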